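\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\T{{\sf T}}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}
\def\emp{{\rm emp}}\def\Law{{\rm Law}}\def\op{{\rm op}}\def\tr{{\rm tr}\,}
\def\diag{{\rm diag}}\def\mmse{{\sf mmse}}\def\Wass{{\mathcal W}_2}
\def\bx{{\boldsymbol x}}\def\bm{{\boldsymbol m}}\def\bu{{\boldsymbol u}}
\def\bv{{\boldsymbol v}}\def\by{{\boldsymbol y}}\def\bU{{\boldsymbol U}}
\def\bphi{{\boldsymbol\varphi}}
\def\cU{{\mathcal U}}\def\cN{{\mathcal N}}\def\cT{{\mathcal T}}\def\cJ{{\mathcal J}}
\def\cV{{\mathcal V}}\def\cS{{\mathcal S}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}\def\cK{{\mathcal K}}\def\fD{{\mathfrak D}}\def\w{{\sf w}}

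\title{State Evolution at All Times\\ for Low-Rank Matrix Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a low-rank matrix is observed in additive noise, and that approximate message passing (AMP) is started from extreme eigenvectors of the data. Montanari and Venkataramanan showed that state evolution describes this algorithm when the number of iterations is fixed, the noise is Gaussian, and the eigenvectors belong to outliers. We go beyond all three restrictions.

For a fixed number of iterations, we prove almost sure state evolution for Wigner noise with a finite fourth moment, and for spikes above, at, or below the spectral threshold. If the nonlinearities have a smooth limit and state evolution converges to a linearly stable fixed point, we prove that it holds \emph{uniformly over all iterations}. In every large dimension the iterates then converge to an exact fixed point, and we identify the geometric rate of attraction. Neither the moment condition nor strict stability can be dropped.

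As a consequence, a normalized Bayes AMP converges at finite dimension for every bounded prior and every supercritical signal strength outside a discrete set. For ${\mathbb Z}_2$ synchronization the usual algorithm converges throughout the supercritical range. This was previously known for large signal strength and Gaussian noise.
\end{abstract}

\section{Introduction}

In the symmetric spiked model one observes
\begin{equation}\label{eq:model}
A=\sum_{a=1}^k\lambda_a\bv_a\bv_a^{\T}+W ,
\end{equation}
where $\bv_1,\dots,\bv_k\in\R^n$ are deterministic orthonormal vectors. In this paper the noise is a Wigner matrix $W=n^{-1/2}(\xi_{ij})_{i,j\le n}$. The infinite symmetric array $(\xi_{ij})$ has independent entries for $i\le j$, with one common law above the diagonal and one on it, and
\begin{equation}\label{eq:noise}
\E\xi_{12}=0,\qquad \E\xi_{12}^2=1,\qquad \E\xi_{12}^4<\infty,\qquad \E\xi_{11}^2<\infty .
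\end{equation}

AMP estimates the spikes by alternating entrywise nonlinearities with multiplication by $A$. As $n\to\infty$, the empirical law of its $t$-th iterate is given by a low-dimensional recursion called state evolution \cite{Bol14,BM11}. Montanari and Venkataramanan \cite[Theorem 5]{MV21} extended this description to a start that depends on $A$, namely its outlier eigenvectors. Their theorem concerns the Gaussian Orthogonal Ensemble (GOE) and fixed $t$.

Later work has broadened the class of noise matrices. Spectral initialization was treated for rotationally invariant noise in \cite{MoV21,ZWF21}. Chen and Lam \cite{CL21} treated it for sub-Gaussian Wigner noise, assuming a gap below the top eigenvalue. For starts independent of the matrix, universality was proved in \cite{BLM15,WZF24}, and recently by Dwivedi and Kim \cite{DK26} under a fourth moment condition, for rectangular matrices and in probability. All these results keep $t$ fixed.

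A theorem for fixed $t$ does not describe an algorithm that is run to convergence on a given matrix. Rush and Venkataramanan \cite{RV18} reached $o(\log n/\log\log n)$ iterations, and Han \cite{Han25} obtained slowly growing horizons for non-Gaussian matrices. For Gaussian noise, Li and Wei \cite{LW22} reached $n/{\rm polylog}\,n$ iterations in ${\mathbb Z}_2$ synchronization, with explicit error bounds. See \cite{LFW23,CSX26} for polynomial horizons from random starts.

The work closest to ours is that of Celentano, Fan and Mei \cite{CFM23}, on ${\mathbb Z}_2$ synchronization with Gaussian noise. They proved that spectrally initialized AMP converges as $t\to\infty$ at fixed $n$ when the signal strength $\lambda$ exceeds a large constant. For every $\lambda>1$ they proved that the relevant fixed point is stable, but in a neighborhood of unquantified size. To reach it they switch from AMP to a descent method, using local convexity of a free energy; see also \cite{Cel24}.

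Our main result, Theorem \ref{thm:main}, places no upper bound on $t$. It covers any finite rank, vector-valued nonlinearities and any noise satisfying \eqref{eq:noise}, and it needs no spectral gap. Its stability hypothesis is a condition on two finite-dimensional linear maps computed from state evolution. The paper is arranged as follows.
\begin{description}
\item[Section \ref{sec:one}] states the rank-one case and applies it to Bayes AMP.
\item[Section \ref{sec:fail}] shows by examples that the moment and stability hypotheses are needed.
\item[Section \ref{sec:main}] states the general theorem.
\item[Section \ref{sec:outline}] outlines the proof and credits the ideas it borrows.
\end{description}
The appendices contain the proofs of the three theorems.

\section{Estimation of rank-one matrices}\label{sec:one}

Norms and inner products of $n$-dimensional objects are normalized: $\<\bx,\bx'\>=n^{-1}\sum_i x_i\cdot x_i'$ and $\|\bx\|^2=\<\bx,\bx\>$, where $x_i$ is the $i$-th row of $\bx$. We write $\emp(\bx,\bx',\dots)$ for the empirical law of the rows, $\Wass$ for the quadratic Wasserstein distance, and $r(\cdot)$ for the spectral radius. Convergence in $\Wass$ is equivalent to convergence against the pseudo-Lipschitz test functions of \cite{MV21}. The eigenvalues of $A$ are $z_1\ge\dots\ge z_n$, with eigenvectors $\bphi_i$ of Euclidean length one.

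\subsection{General analysis}

Let $A=(\lambda/n)\bu\bu^{\T}+W$, where $\lambda\ge0$, $\|\bu\|=1$, and $\emp(\bu)\to\Law(U)$ in $\Wass$. Put $\zeta=\min(1,1/\lambda)$. Start from $\bx^0=\sqrt n\bphi_1$, with $\<\bx^0,\bu\>\ge0$, and $\bm^{-1}=\zeta\bx^0$. The iteration is
\begin{equation}\label{eq:amp1}
\bm^t=f_t(\bx^t),\qquad \bx^{t+1}=A\bm^t-b_t\bm^{t-1},\qquad b_t=\frac1n\sum_{i=1}^nf_t'(x_i^t).
\end{equation}
With $G$ standard Gaussian and independent of $U$, state evolution reads
\begin{equation}\label{eq:se1}
\mu_{t+1}=\lambda\E[Uf_t(\mu_tU+\sigma_tG)],\qquad \sigma_{t+1}^2=\E[f_t(\mu_tU+\sigma_tG)^2],
\end{equation}
starting from $\mu_0=\sqrt{1-\zeta^2}$ and $\sigma_0=\zeta$.

\begin{theorem}\label{thm:one}
Let each $f_t$ be Lipschitz and continuously differentiable. The following hold almost surely.

(a) For every $t$, $\emp(\bx^t,\bu)\to\Law(\mu_tU+\sigma_tG,U)$ in $\Wass$.

(b) Suppose that $f$ has bounded continuous first and second derivatives, and that
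\[
\eps_t=\sup_x\frac{|f_t(x)-f(x)|+|f_t'(x)-f'(x)|}{1+|x|}\longrightarrow0 .
\]
Suppose also that $(\mu_t,\sigma_t)\to(\mu,\sigma)$ with $\sigma>0$. Let $J$ be the Jacobian at $(\mu,\sigma)$ of the map \eqref{eq:se1} with nonlinearity $f$, and assume
\begin{equation}\label{eq:rho1}
\rho=\max\Big\{r(J),\ \big(\E f'(\mu U+\sigma G)^2\big)^{1/2}\Big\}<1 .
\end{equation}
Then
\begin{equation}\label{eq:unif1}
\lim_{n\to\infty}\ \sup_{t\ge0}\ \Wass\big(\emp(\bx^t,\bu),\Law(\mu_tU+\sigma_tG,U)\big)=0 .
\end{equation}
For all large $n$ the limit $\bx^\infty=\lim_t\bx^t$ exists. For each $\rho'\in(\rho,1)$ there is $C$, independent of $n$ and $t$, such that for all large $n$ and all $t$,
\begin{equation}\label{eq:rate}
\|\bx^t-\bx^\infty\|\le C\Big(\rho'^{\,t}+\sum_{j<t}\rho'^{\,t-j}\eps_j\Big).
\end{equation}
\end{theorem}

The first term in \eqref{eq:rho1} governs perturbations that change $(\mu,\sigma)$. The second governs perturbations that these parameters do not see. It gives the de Almeida--Thouless condition, which appears in this form in \cite{Bol14}. The content of the theorem is that the $2n$-dimensional iteration has no further unstable direction.

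\subsection{Bayes AMP}

Let $U$ be bounded and not constant, and let $\lambda>1$. Write $\eta(x;\gamma)=\E[U\,|\,\gamma U+\sqrt\gamma G=x]$, and let $\mmse(\gamma)$ be the mean square error of this estimator. As in \cite{MV21}, set
\[
\gamma_0=\lambda^2-1,\qquad \gamma_{t+1}=\Theta(\gamma_t),\qquad \Theta(\gamma)=\lambda^2(1-\mmse(\gamma)).
\]
This sequence increases to the smallest positive fixed point $\gamma_*$ of $\Theta$. Put $\alpha=\Theta'(\gamma_*)$.

Bayes AMP is \eqref{eq:amp1} with $f_t=\lambda\eta(\,\cdot\,;\gamma_t)$, started from $\bx^0=\sqrt{n(\gamma_0+\gamma_0^2)}\,\bphi_1$ and $\bm^{-1}=\bx^0/\lambda$. Its \emph{normalized} version first rescales the iterate to its predicted length:
\[
c_t=\frac{\sqrt{\gamma_t+\gamma_t^2}}{\|\bx^t\|},\qquad \bm^t=f_t(c_t\bx^t),\qquad b_t=\frac{c_t}n\sum_if_t'(c_tx^t_i).
\]
The two versions are asymptotically equivalent at fixed $t$. Section \ref{sec:fail} shows why the rescaling matters in the long run.

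\begin{theorem}\label{thm:bayes}
(a) We have $\alpha<1$ for all $\lambda>1$ outside a set with no accumulation point in $(1,\infty)$.

(b) If $\alpha<1$, then almost surely normalized Bayes AMP satisfies \eqref{eq:unif1} with $\mu_t=\sigma_t^2=\gamma_t$, and converges for all large $n$. In particular,
\[
\lim_{n\to\infty}\lim_{t\to\infty}\|\lambda^{-1}\bm^t-\bu\|^2=1-\gamma_*/\lambda^2 .
\]
A bound $\|\bx^t-\bx^\infty\|\le C\rho'^{\,t}$ with $C$ independent of $n,t$ holds for every $\rho'>\sqrt\alpha$, and for no $\rho'<\sqrt\alpha$.

(c) If $U$ is uniform on $\{\pm1\}$, then $\alpha<1$ for every $\lambda>1$. For every such $\lambda$, Bayes AMP without normalization also satisfies \eqref{eq:unif1} almost surely, and $\|\bx^t-\bx^\infty\|\le C\rho'^{\,t}$ for some $\rho'<1$ and all large $n$.
\end{theorem}

Part (b) reverses the order of the limits in \cite[Theorem 2]{MV21}. Part (c) establishes convergence in the range of $\lambda$ left open by \cite{CFM23}.

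\section{Marginal stability and heavy tails}\label{sec:fail}

\begin{proposition}
(a) Theorem \ref{thm:one}(b) fails if $\rho=1$ is allowed, even for GOE noise.

(b) If $\E\xi_{12}^4=\infty$ and the rest of \eqref{eq:noise} holds, then Theorem \ref{thm:one}(a) fails at $t=1$ for $f_0(x)=x$.
\end{proposition}

\begin{proof}
(a) Take $\lambda>1$ and $f_t(x)=x/\lambda$. This is unnormalized Bayes AMP for a Gaussian prior. State evolution is constant, with $\mu_t^2+\sigma_t^2=1$. The eigenvalues of $J$ are $1$ and $\lambda^{-2}$, so $\rho=1$. The iterates are $\bx^t=a_t\bx^0$, where $a_{t+1}=(z_1/\lambda)a_t-\lambda^{-2}a_{t-1}$. This recursion has a characteristic root of modulus one only if $z_1=\pm(\lambda+1/\lambda)$, which has probability zero. Hence, almost surely, for each $n$ the norm $\|\bx^t\|$ tends to $0$ or $\infty$. This contradicts \eqref{eq:unif1}.

(b) For each $L$ we have $\sum_j j\,{\mathbb P}(|\xi_{12}|>L\sqrt j)=\infty$. By Borel--Cantelli, $\limsup_n\max_{i<j}|W_{ij}|=\infty$, while $\max_i|W_{ii}|\to0$. Testing $A$ on vectors with two nonzero coordinates gives $\limsup z_1=\infty$. Thus $\bx^1=(z_1-\zeta)\bx^0$ is unbounded in norm.
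\end{proof}

\section{Main result}\label{sec:main}

\subsection{Notations and definitions}

Let $\bU=\sqrt n[\bv_1|\cdots|\bv_k]$, and let $\by\in\R^n$ be deterministic side information. Fix $q\ge1$, functions $f_t:\R^q\times\R\to\R^q$ acting on rows, and a positive $C^1$ function $\chi$ on $[0,\infty)$. We write $\partial f_t$ for the Jacobian in the first argument, set to zero where it does not exist. The algorithm produces $\bx^t,\bm^t\in\R^{n\times q}$ by
\begin{equation}\label{eq:amp}
\begin{aligned}
c_t&=\chi(\|\bx^t\|^2),& \bm^t&=f_t(c_t\bx^t,\by),\\
B_t&=\frac{c_t}n\sum_{i=1}^n\partial f_t(c_tx_i^t,y_i),\qquad& \bx^{t+1}&=A\bm^t-\bm^{t-1}B_t^{\T}.
\end{aligned}
\end{equation}
The choice $\chi\equiv1$ gives the iteration of \cite{MV21}. For $|z|\ge2$ let $\zeta(z)\in[-1,1]$ solve $\zeta+1/\zeta=z$, and put $\zeta(z)=z/2$ for $|z|<2$. We assume the following.
\begin{itemize}
\item[\bf(A1)] The noise satisfies \eqref{eq:noise}, and $\diag(\lambda_1,\dots,\lambda_k)$ converges to some real matrix $\Lambda$.
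\item[\bf(A2)] Fix $a_0>0$ and $0\le q_0\le q$. Choose distinct indices $i_1,\dots,i_{q_0}$ with $\min(i_j,n-i_j)=o(n)$. For $j\le q_0$, the $j$-th column of $\bx^0$ is $a_0\sqrt n\bphi_{i_j}$, and that of $\bm^{-1}$ is $\zeta(z_{i_j})$ times this vector. The other columns are zero. Errors of vanishing norm in $\bx^0$ and $\bm^{-1}$ are allowed.
\item[\bf(A3)] $\emp(\bU,\by)\to\Law(U,Y)$ in $\Wass$.
\item[\bf(A4)] Each $f_t$ is Lipschitz.
\end{itemize}

Given $M_0\in\R^{q\times k}$ and $\Xi=\diag(\zeta_1,\dots,\zeta_{q_0},0,\dots,0)$, the \emph{state evolution process} is $X_t=M_tU+Z_t$. Here $(Z_t)_{t\ge0}$ is a centered Gaussian process independent of $(U,Y)$, with $\E Z_0Z_0^{\T}=a_0^2\Xi^2$. It is defined recursively by $F_{-1}=\Xi X_0$ and
\begin{equation}\label{eq:se}
F_t=f_t(\bar c_tX_t,Y),\qquad M_{t+1}=\E[F_tU^{\T}]\Lambda,\qquad \E Z_{t+1}Z_s^{\T}=\E F_tF_{s-1}^{\T}\quad(0\le s\le t+1),
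\end{equation}
where $\bar c_t=\chi(\E|X_t|^2)$. We call the process \emph{regular} if, for each $t$, the pair $(\bar c_tX_t,Y)$ lies almost surely in an open set on which $\partial f_t$ exists and is continuous. This is automatic for $C^1$ nonlinearities. It holds for soft thresholding when $X_t$ has a density.

We call the process \emph{convergent} if $X_t$ has an $L^2$ limit $X=MU+Z$ and there is a Lipschitz $f$, with $\partial f$ and $\partial^2f$ bounded and continuous, such that
\[
\eps_t=\sup_{x,y}\frac{|f_t-f|(x,y)+|\partial f_t-\partial f|(x,y)}{1+|x|+|y|}\longrightarrow0 .
\]
In that case put
\[
c=\chi(\E|X|^2),\quad \kappa=2\chi'(\E|X|^2)/c,\quad F=f(cX,Y),\quad D=c\,\partial f(cX,Y),\quad Q=\E ZZ^{\T}.
\]
For an $\R^q$-valued variable $h$, the derivative of $F$ when $X$ moves in the direction $h$ is
\[
Kh=D\big(h+\kappa\,\E[X\cdot h]\,X\big).
\]
Let $\cV\subset L^2$ be the span of the components of $U$ and $Z$, and let $Q^+$ be the pseudoinverse of $Q$. Define $\cJ$ on $\cV^q$, and $\cT$ on symmetric $q\times q$ matrices, by
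\begin{equation}\label{eq:JT}
\cJ h=\E[(Kh)U^{\T}]\Lambda U+\E[(Kh)F^{\T}]Q^+Z,\qquad \cT\Delta=\E[D\Delta D^{\T}].
\end{equation}
The \emph{stability index} is $\rho=\max\{r(\cJ),r(\cT)^{1/2}\}$.

\subsection{Statement of the result}

When spikes are degenerate, the initial overlaps need not converge \cite[Section 5]{MV21}. They are bounded, so we state the theorem along subsequences on which they do.

\begin{theorem}\label{thm:main}
Under {\rm(A1)--(A4)} the following holds almost surely. Let $\cN$ be any infinite set of dimensions, possibly depending on the realization, along which $n^{-1}(\bx^0)^{\T}\bU\to M_0$ and $\zeta(z_{i_j})\to\zeta_j$. Suppose that the resulting state evolution process is regular. All limits in $n$ below are taken along $\cN$.

(a) For every $t$, $\emp(\bx^0,\dots,\bx^t,\bU,\by)\to\Law(X_0,\dots,X_t,U,Y)$ in $\Wass$.

(b) If the process is convergent and $\rho<1$, then for every fixed $j$,
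\begin{equation}\label{eq:unif}
\lim_{n\to\infty}\ \sup_{t_1,\dots,t_j\ge0}\Wass\Big(\emp(\bx^{t_1},\dots,\bx^{t_j},\bU,\by),\ \Law(X_{t_1},\dots,X_{t_j},U,Y)\Big)=0 .
\end{equation}
Moreover, for all large $n\in\cN$, the pair $(\bx^t,\bm^{t-1})$ converges to a fixed point of \eqref{eq:amp} with nonlinearity $f$. For each $\rho'\in(\rho,1)$, the bound \eqref{eq:rate} holds with $C$ independent of $n$ and $t$.
\end{theorem}

\begin{remark}
If $\chi\equiv1$, $a_0=1$, all $|\lambda_a|>1$, and the outlier eigenvectors are used, then the one-time marginals of \eqref{eq:se} follow the recursion of \cite[Theorem 5]{MV21}. We include weak spikes in (A3) because they enter the recursion as soon as $\bm^t$ correlates with them. The choice of $\bm^{-1}$ matches the convention used in the proof in \cite{MV21}. It cannot be replaced by zero, as $f_0(x)=x$ shows.
\end{remark}

\begin{remark}
The theorem gives no rate in $n$, so it does not subsume the quantitative bounds of \cite{LW22} within their horizon. Part (b) does not cover nonsmooth limits $f$, or processes that keep moving while their one-time marginals converge. We also do not determine the limiting law of the initial overlaps for degenerate spikes, which \cite{MV21} finds for GOE noise.
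\end{remark}

\section{Proof outline}\label{sec:outline}

Finitely many steps bring AMP close to an approximate fixed point. The task is to show that a fixed power of the AMP map contracts a whole ball around this point, with radius independent of $n$. This requires operator norm bounds for products of $W$ with diagonal matrices that depend on $W$. Opper and \c Cakmak \cite{OC20} studied such a linearization heuristically, treating the factors as free.

We pass to a limiting Hilbert space and split it into three invariant parts.
\begin{enumerate}
\item The first consists of vectors computable from the initialization in finitely many steps. There $W=\Gamma+\Gamma^*$ for an isometry $\Gamma$ with Gaussian range. This gives part (a), and it makes the linearization block triangular.
\item The second is generated by vectors of sparse support. Deleting the corresponding rows and columns shows that $W$ acts there as a free semicircular operator.
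\item The remaining vectors are delocalized. A delocalized trajectory violating the desired bound would have a counterpart for Gaussian noise. Strong asymptotic freeness \cite{FSW21} excludes this.
\end{enumerate}

The passage to Gaussian noise concerns the set of \emph{all} possible joint laws of $(u,Wu)$. It therefore applies to edge eigenvectors and worst-case perturbations as well as to iterates. Such sets are the profiles of Backhausz and Szegedy \cite{BS22}. We compare them by applying Lindeberg's method to a soft minimum, as in \cite{Cha05,KM11}. The Gaussian computation uses the conditioning technique of \cite{Bol14,BM11}, organized as in Yang's tensor programs \cite{Yan20}. The Gaussian matrix with prescribed eigenvectors is modeled on the one in \cite{MV21}.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{The limiting space}

Let $W^L$ be obtained by deleting the diagonal of $W$, clipping each $\xi_{ij}$ to $[-L,L]$, and restoring mean zero and variance one. The Bai--Yin theorem \cite{BY88} says that under \eqref{eq:noise}, $\|W\|_\op\to2$ almost surely. Applied also to $W-W^L$, it gives
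\begin{equation}\label{eq:trunc}
\lim_{L\to\infty}\limsup_{n\to\infty}\|W-W^L\|_\op=0\quad\text{a.s.}
\end{equation}
We fix a realization for which these facts, the semicircle law, and the countably many events in Lemmas \ref{lem:transfer} and \ref{lem:sparse} hold.

Fix a nonprincipal ultrafilter $\cU$ containing $\cN$. Limits in $n$ are now taken along $\cU$, and `most $n$' means a set in $\cU$. Since $\cU$ is arbitrary, it suffices to prove the theorem in this sense. This includes the existence of $C$ in \eqref{eq:rate}: if the best constants were unbounded, we could choose $\cU$ on a subsequence along which they diverge.

Let $H$ be the Hilbert space of norm-bounded sequences $u_n\in\R^n$, modulo those with $\lim\|u_n\|=0$. A bounded sequence of matrices acts on $H$, with norm equal to the limit of the operator norms. In particular $\|W\|_\op=2$. Let $H_d$ be the closure of the sequences with bounded entries. Let $H_s$ consist of the elements having a representative supported on $o(n)$ coordinates. Then
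\[
H=H_d\oplus H_s .
\]
Indeed, the truncations $u1_{|u|\le L}$ have orthogonal increments, so they converge in $H$. Their limit is represented by truncating at a level $L_n\to\infty$ slowly, and the remainder is sparse. Write $\Pi_d,\Pi_s$ for the two orthogonal projections and $W_d=\Pi_dW\Pi_d$.

The empirical laws of any finite family in $H_d$ converge in $\Wass$. We therefore regard elements of $H_d$ as random variables. For example, $\bU$ and $\by$ become $U$ and $Y$. A bounded sequence of diagonal matrices preserves $H_d$ and $H_s$. Its diagonal defines an element of $H_d$, which we call its \emph{class}, and on $H_d$ it acts by multiplication by this class.

A \emph{program} is a finite list of vectors. It begins with the all-ones vector, the columns of $\bU$, the vector $\by$, and $p$ further inputs. Each later vector is a rational linear combination of earlier ones, an entrywise maximum of earlier ones, or a given matrix applied to an earlier one. There are countably many programs. For matrices of bounded norm, their outputs are Lipschitz in the inputs.

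An \emph{edge family} is an orthonormal family $\phi_1,\dots,\phi_p\in H_d$, possibly empty, with $W\phi_j=2\zeta_j\phi_j$ and $\zeta_j=\pm1$. Given one, let $H_0\subset H_d$ be the closure of the outputs of all programs run with these inputs and the operator $W_d$. This is a closed vector lattice containing the constants, so it is the full $L^2$ space generated by those outputs. Let $\fD$ be the algebra of bounded diagonal sequences with class in $H_0$. It preserves $H_0$ and $H_0^\perp$.

The following proposition is proved in Appendix \ref{app:structure}. Operators on $H$ act componentwise on $H^q$.

\begin{proposition}\label{prop:structure}
For every edge family the following hold.

(i) $H_0$ is invariant under $W$. There is a linear isometry $\Gamma:H_0\to H_0$ whose range is a centered Gaussian space independent of $(U,Y)$, such that $\Gamma\phi_j=\zeta_j\phi_j$ and $W=\Gamma+\Gamma^*$ on $H_0$.

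(ii) The spectral measure of $W$ at any unit vector of $H_s$ is the semicircle law.

(iii) Let $D$ be a $q\times q$ matrix with bounded entries in $H_0$. Let $B=\E D$, define $\cT$ by \eqref{eq:JT}, and let $\rho_1>r(\cT)^{1/2}$. Suppose $D_0,D_1,\dots$ are matrices over $\fD$ of class $D$, bounded by $C_0$. Then every solution in $(H_0^\perp)^q$ of
\begin{equation}\label{eq:lin}
g_t=D_th_t,\qquad h_{t+1}=Wg_t-Bg_{t-1}
\end{equation}
satisfies $\|h_t\|+\|g_{t-1}\|\le C\rho_1^t(\|h_0\|+\|g_{-1}\|)$, where $C$ depends only on $D,\rho_1,C_0$.
\end{proposition}

For a tuple $g$ in $H_0$, Gaussian integration by parts gives
\begin{equation}\label{eq:stein}
\Gamma^*\psi(U,Y,\Gamma g)=\E[\partial_3\psi(U,Y,\Gamma g)]\,g ,
\end{equation}
where $\partial_3$ is the Jacobian in the last argument. To check this, pair both sides with $v\in H_0$ and use $\E[\Gamma g\,\Gamma v]=\E[gv]$. For $g\in H_0^q$ put
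\[
\cE g=\E[gU^{\T}]\Lambda U+\Gamma g,\qquad\text{so that}\qquad Ag=\cE g+\Gamma^*g .
\]

\subsection{Proof of part (a)}

Let $x\in H$ be a nonzero column of $\bx^0$, and let $z$ be the limit of its eigenvalue. Interlacing and the semicircle law give $|z|\ge2$. The eigenvalue equation reads
\[
(z-W)x=u,\qquad u=\sum_a\lambda_a\<U_a,x\>U_a .
\]

Suppose $|z|=2$, and use Proposition \ref{prop:structure} with the empty family. Since $\Gamma^*u=0$, the vectors $\Gamma^ju$ are orthogonal. Hence the spectral measure $\nu_u$ of $W$ at $u$ is $\|u\|^2$ times the semicircle law. The equation implies $\int(z-\theta)^{-2}\nu_u(d\theta)\le\|x\|^2$. The integral diverges unless $u=0$, so $Wx=zx$. An eigenvector is orthogonal to every vector whose spectral measure has no atoms. By (ii), $x\in H_d$. Thus the columns with $|z|=2$, divided by $a_0$, form an edge family. We use this family from now on.

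Suppose $|z|>2$, and let $\zeta=\zeta(z)$. Then $x=(z-W)^{-1}u\in H_0$, and on $H_0$,
\begin{equation}\label{eq:factor}
z-W=\zeta^{-1}(1-\zeta\Gamma^*)(1-\zeta\Gamma).
\end{equation}
Since $\Gamma^*u=0$, we obtain
\begin{equation}\label{eq:eig}
x=\zeta u+\Gamma(\zeta x).
\end{equation}
This identity also holds for the edge columns, where $u=0$.

Let $X_t,F_t$ now denote the elements of $H^q$ defined by $\bx^t,\bm^t$. We claim that they lie in $H_0^q$ and that
\begin{equation}\label{eq:ind}
X_t=M_tU+\Gamma F_{t-1}.
\end{equation}
For $t=0$ this is \eqref{eq:eig}, since the range of $\Gamma$ is orthogonal to $U$. Suppose it holds up to time $t$. As $\Gamma$ is an isometry with Gaussian range, $(X_0,\dots,X_t,U,Y)$ has the law prescribed by \eqref{eq:se}. Moreover $F_t=f_t(\bar c_tX_t,Y)\in H_0^q$. Regularity gives $B_t\to\bar c_t\E\partial f_t(\bar c_tX_t,Y)$, and \eqref{eq:stein} gives $\Gamma^*F_t=(\lim B_t)F_{t-1}$. Hence $X_{t+1}=AF_t-\Gamma^*F_t=\cE F_t$. This proves \eqref{eq:ind} and part (a).

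\subsection{The linearization}

Assume the hypotheses of (b). Then $(X_t,F_{t-1})\to(X,F)$ in $H_0^{2q}$, with $X=\cE F$ and $Z=\Gamma F$. Replacing $\chi$ by $\chi/c$ and $f_t(x,y)$ by $f_t(cx,y)$ leaves the algorithm unchanged, so we assume $c=1$.

Let $T$ be the map $(\bx^t,\bm^{t-1})\mapsto(\bx^{t+1},\bm^t)$ given by \eqref{eq:amp} with nonlinearity $f$. It is $C^1$, and on bounded sets its derivative is bounded uniformly in $n$. At any representative of $(X,F)$, the derivative induces the following operator $(h,g)\mapsto(h',g')$ on $H^{2q}$:
\begin{equation}\label{eq:jac}
(\bar h,\bar g)=(h,g)+\kappa\<X,h\>(X,F),\qquad g'=\hat D\bar h,\qquad h'=Ag'-B\bar g-\beta[\bar h]F .
\end{equation}
Here $B=\E D$ and $\beta[h]_{ad}=\sum_b\<\partial_b\partial_df_a(X,Y),h_b\>$. The matrix $\hat D$ over $\fD$ has class $D$, and it is the only ingredient that depends on the representative.

This operator preserves $H_0^{2q}$ and its orthogonal complement. On the complement all the finite-rank terms vanish, and it is one step of \eqref{eq:lin}. On $H_0^{2q}$ it does not depend on the representative.

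\begin{lemma}\label{lem:radius}
On $H_0^{2q}$, the operator \eqref{eq:jac} has spectral radius at most $\rho$.
\end{lemma}

\begin{proof}
Let $Rh=\Gamma^*(Dh)-\beta[h]F$. By \eqref{eq:stein}, $R\cE g=Bg$. Use the coordinates $(v,g)$, where $v=h-\cE g$. Since $X=\cE F$, we also have $v=\bar h-\cE\bar g$. Therefore
\[
v'=R\bar h-B\bar g=Rv,\qquad g'=K\cE g+Kv .
\]
The operator is block triangular, so it suffices to bound $r(R)$ and $r(K\cE)=r(\cE K)$. Below, the Gram matrix of a $q$-tuple is the matrix of inner products of its components.

\emph{The block $R$.} Let $\cF$ be the span of the components of $F$. For a constant matrix $P$, \eqref{eq:stein} gives $R(PF)=\E[DPD]F$, so $\cF^q$ is invariant. With $D^{(i)}$ independent copies of $D$, the $j$-th power of $P\mapsto\E[DPD]$ is
\[
P\mapsto\E\big[D^{(j)}\cdots D^{(1)}PD^{(1)}\cdots D^{(j)}\big].
\]
By Cauchy--Schwarz its norm is at most $\tr\cT^j(I)$. Thus $R$ has spectral radius at most $r(\cT)\le\rho$ on $\cF^q$.

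The orthogonal complement of $\cF^q$ in $H_0^q$ is invariant under $R^*$, and there $R^*v=D^{\T}\Gamma v$. For such $v$, the variable $\Gamma v$ is independent of $(U,Y,Z)$, hence of $D$. So $R^*$ transforms Gram matrices by the adjoint of $\cT$, and its spectral radius on this space is at most $r(\cT)^{1/2}$.

\emph{The block $\cE K$.} Its range lies in $\cG^q$, where $\cG={\rm span}(U)\oplus\Gamma H_0$, so we may restrict it to $\cG^q$. The elements of $\cG\ominus\cV$ are centered and independent of $(U,Y,Z)$. For $h\in(\cG\ominus\cV)^q$, it follows that $Kh=Dh$ is orthogonal to $U$ and $F$. Hence $\cE Kh=\Gamma(Dh)$ belongs to $(\cG\ominus\cV)^q$, and its Gram matrix is $\cT$ applied to that of $h$. On this invariant subspace the spectral radius is at most $r(\cT)^{1/2}$.

Finally, the projection of $\Gamma g$ on $\cV^q$ is $\E[gF^{\T}]Q^+Z$. The operator induced on the quotient $\cV^q$ is therefore $\cJ$.
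\end{proof}

\subsection{Proof of part (b)}

Fix $\rho<\rho_1<\rho'<1$, and a representative $\omega^*=\omega^*_n$ of $(X,F)$. By Lemma \ref{lem:radius} and Proposition \ref{prop:structure}(iii), any product of $N$ operators \eqref{eq:jac}, taken at possibly different representatives, has norm at most $C\rho_1^N$. Choose $N$ with $C\rho_1^N<\rho'^{\,N}$. There is then $\delta>0$ such that, for most $n$,
\begin{equation}\label{eq:contract}
\|dT(\omega_N)\cdots dT(\omega_1)\|_\op\le\rho'^{\,N}\qquad\text{whenever }\max_i\|\omega_i-\omega^*\|\le\delta .
\end{equation}
Otherwise a diagonal choice of counterexamples, with $\delta=\delta_n\to0$, would give representatives contradicting the bound in $H$.

The map $T_t$ used at step $t$ differs from $T$ by $O(\eps_t)$ on bounded sets. Since $(X_t,F_{t-1})\to(X,F)$, it follows that $\|T\omega^*-\omega^*\|\to0$. Choose $\delta'>0$ so small that $N$ steps of $T$, started within $\delta'$ of $\omega^*$, stay within $\delta$ of it for most $n$. By \eqref{eq:contract}, $T^N$ is a contraction on the ball of radius $\delta'$, and it moves the center by $o(1)$. It has a unique fixed point $\omega^\infty$ in this ball, and $\|\omega^\infty-\omega^*\|\to0$. The point $T\omega^\infty$ is also such a fixed point, so $T\omega^\infty=\omega^\infty$.

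Write $\omega^t=(\bx^t,\bm^{t-1})$. Whenever $\|\omega^t-\omega^\infty\|\le\delta'/2$, we have
\begin{equation}\label{eq:step}
\|\omega^{t+N}-\omega^\infty\|\le\rho'^{\,N}\|\omega^t-\omega^\infty\|+C\sum_{j=t}^{t+N-1}\eps_j .
\end{equation}
Choose $t_0$ so that $(X_{t_0},F_{t_0-1})$ is within $\delta'/4$ of $(X,F)$, and so that the last term is below $(1-\rho'^{\,N})\delta'/2$ for all $t\ge t_0$. For most $n$, we can then apply \eqref{eq:step} at $t_0,t_0+N,t_0+2N,\dots$. The Lipschitz bound on $T$ handles the intermediate times, and the iterates before $t_0$ are bounded. This proves convergence and \eqref{eq:rate}.

For all sufficiently large times, we may replace $\bx^t$ by $\bx^\infty$ and $X_t$ by $X$ with uniformly small error. Since $\bx^\infty$ represents $X\in H_d^q$, its joint empirical law with the finitely many remaining iterates and $(\bU,\by)$ converges. This proves \eqref{eq:unif}. \qed

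\section{Proof of Proposition \ref{prop:structure}}\label{app:structure}

The Gaussian matrices in this appendix live on an auxiliary probability space. Convergence in probability, and the notation $o_P(1)$, refer to that space and to limits along $\cU$.

\subsection{A Gaussian model}

Let $e_1,\dots,e_p$ be a uniformly random frame in $\R^n$, orthonormal for $\<\cdot,\cdot\>$. Let $W^\circ$ be the symmetric matrix with $W^\circ e_j=2\zeta_je_j$ whose compression to the complement of the frame is that of an independent GOE matrix.

For its limit, take the $L^2$ space of $(U,Y)$ and an independent standard Gaussian sequence $G_1,G_2,\dots$. Choose an orthonormal basis $(b_j)$ of this space with $b_j=G_j$ for $j\le p$. Define $\Gamma b_j=\zeta_jG_j$, with $\zeta_j=1$ for $j>p$.

\begin{lemma}\label{lem:gauss}
Run a program with $(W^\circ,e_1,\dots,e_p)$, and also with $(\Gamma+\Gamma^*,G_1,\dots,G_p)$. The empirical law of the first list converges in $\Wass$, in probability, to the law of the second. The span of the second list is invariant under $\Gamma^*$.

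Moreover, the frame extends to an orthonormal family $e_1,\dots,e_m$ with the following properties, where ${\mathfrak S}=\sigma(e_j,W^\circ e_j:j\le m)$.
\begin{itemize}
\item Every program vector is within $o_P(1)$ of an ${\mathfrak S}$-measurable vector.
\item Each $e_j$ and $W^\circ e_j$ is within $o_P(1)$ of a fixed linear combination of program vectors.
\item Given ${\mathfrak S}$, the compression of $W^\circ$ to the complement of the $e_j$ is that of a GOE matrix.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the length of the program. We add to the hypothesis that all limiting variables, including the limits $\bar e_j$ of the $e_j$, are functions of $(U,Y,\Gamma\bar e_1,\dots,\Gamma\bar e_m)$. Such a function is orthogonal to $\Gamma v$ whenever $v\perp\bar e_1,\dots,\bar e_m$. So $\Gamma^*$ maps it into the span of the $\bar e_j$.

Only a matrix multiplication needs an argument. Project the ${\mathfrak S}$-measurable approximation of its input off $e_1,\dots,e_m$. If the remainder has limiting norm zero, discard it. Otherwise normalize it to obtain $e=e_{m+1}$, with limit $\bar e$. Gaussian conditioning gives
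\[
W^\circ e=\sum_{j\le m}\<W^\circ e_j,e\>e_j+\tilde g+o_P(1),
\]
where $\tilde g$ is a standard Gaussian vector independent of ${\mathfrak S}$. The compression to the new complement is again conditionally GOE.

In the limit space, $\Gamma\bar e$ is a standard Gaussian variable independent of all earlier variables. Since $\Gamma^*\bar e_j\perp\bar e$, we also have
\[
\Gamma^*\bar e=\sum_{j\le m}\<\Gamma\bar e_j,\bar e\>\bar e_j=\sum_{j\le m}\<(\Gamma+\Gamma^*)\bar e_j,\bar e\>\bar e_j .
\]
The two updates agree, and the conditional law of large numbers completes the step.
\end{proof}

\subsection{Transfer of delocalized vectors}

Let $W^g$ be a GOE matrix.

\begin{lemma}\label{lem:transfer}
For almost every realization of $W$, the following holds for every $\cU$, every $m$ and every $u\in H_d^m$. If $\nu=\Law(u,W_du,U,Y)$, then
\[
\inf_{a\in\R^{n\times m}}\Wass\big(\emp(a,W^ga,\bU,\by),\nu\big)\longrightarrow0\quad\text{in probability.}
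\]
\end{lemma}

\begin{proof}
Fix $m$, integers $N,R\ge1$, a rational $\eta>0$, and a law $\nu'$ from a countable $\Wass$-dense set. Let $\cS_n$ consist of the pairs $(a,b)$ of $n\times m$ matrices with entries in $\{j/N:|j|\le N^2\}$ such that $\Wass(\emp(a,b,\bU,\by),\nu')\le\eta$. Then $|\cS_n|\le e^{Cn}$. We consider only those $n$ for which $\cS_n$ is nonempty.

Let $\psi_R$ be a smooth function on $\R^m$, constant outside a compact set, such that $\psi_R(x)=|x|^2$ for $|x|\le R$ and $R^2\le\psi_R(x)\le|x|^2$ otherwise. Define
\[
\Phi_R(M)=\min_{(a,b)\in\cS_n}\frac1n\sum_i\psi_R\big((Ma-b)_i\big),\qquad \Phi(M)=\min_{(a,b)\in\cS_n}\|Ma-b\| .
\]

\emph{Step 1: almost surely, $\Phi_R(W)-\E\Phi_R(W^g)\to0$ as $n\to\infty$.} The entry $M_{ij}=M_{ji}$ affects two terms of the energy $E_{a,b}=\sum_i\psi_R((Ma-b)_i)$. So the first three derivatives of $E_{a,b}$ in that entry are bounded uniformly in $n,a,b$. The soft minimum $-\beta^{-1}\log\sum_{\cS_n}e^{-\beta E_{a,b}}$ then has third derivatives bounded by some $C_\beta$, and it is within $Cn/\beta$ of $n\Phi_R$.

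Replace the off-diagonal entries of $W^L$ by Gaussian ones, one at a time. By Taylor's formula, the expected soft minimum changes by $O(n^2\cdot n^{-3/2})=o(n)$. As $\Phi_R$ is Lipschitz in operator norm, the Gaussian diagonal is negligible. Letting $\beta\to\infty$ gives $\E\Phi_R(W^L)-\E\Phi_R(W^g)\to0$.

Each entry of $W^L$ affects $\Phi_R$ by $O(n^{-3/2})$. By the bounded differences inequality, fixed deviations from the mean have probability $O(e^{-cn})$. Borel--Cantelli and \eqref{eq:trunc} finish this step. We intersect the resulting events over all choices of parameters.

\emph{Step 2: removing the cutoff.} Given $u$ and $\eta$, choose $\nu'$ within $\eta/2$ of $\nu$. For large $N$, rounding $(u,W_du)$ to the grid gives $(a,b)\in\cS_n$ for most $n$, with $\|W_da-b\|\le2\eta$ in $H$. The sparse part of $Wa$ does not contribute to a bounded loss, so $\lim\Phi_R(W)\le4\eta^2$. By Step 1 and Markov's inequality, for each $R$ and most $n$ we have $\Phi_R(W^g)\le9\eta^2$ with probability at least $1/2$.

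On this event take a minimizer $(a,b)$, and let $S=\{i:|(W^ga-b)_i|>R\}$. Then $|S|\le9\eta^2n/R^2$. Write $P_S$ for the coordinate projection. Form $M^S$ by replacing the rows and columns of $W^g$ in $S$ by those of an independent copy $W'$. Then
\[
\|M^Sa-b\|\le3\eta+\|W'-W^g\|_\op\|P_Sa\|+\|P_S(W'a-b)\| .
\]
The entries of $a,b$ are bounded, and $(a,S)$ is independent of $W'$. So the last two terms are $O_P(1/R)$, uniformly in $n$. For large $R$, with probability at least $1/4$, some set $S$ of the stated size therefore has $\Phi(M^S)\le4\eta$.

For deterministic $S$, the matrix $M^S$ is GOE. Gaussian concentration gives $\Phi(M^S)\ge\E\Phi(W^g)-\eta$ except with probability $e^{-cn}$, where $c$ does not depend on $R$. For large $R$ there are fewer than $e^{cn/2}$ possible sets $S$. Hence $\E\Phi(W^g)\le5\eta$ for most $n$. The infimum in the lemma is at most $\Phi(W^g)+2\eta$, and $\eta$ is arbitrary.
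\end{proof}

\begin{lemma}\label{lem:plant}
Suppose in addition that the first $p$ components of $u$ are the edge family. Then there are $u^\circ\in\R^{n\times m}$, measurable functions of $(W^\circ,e_1,\dots,e_p)$, such that in probability
\[
\Wass\big(\emp(u^\circ,W^\circ u^\circ,\bU,\by),\nu\big)\to0,\qquad \|u_j^\circ-e_j\|\to0\quad(j\le p).
\]
\end{lemma}

\begin{proof}
Write $a_{[p]}$ for the first $p$ columns of $a$, and set
\[
\Psi(M,e)=\inf_{\|a\|\le\|u\|+1}\Big\{\Wass\big(\emp(a,Ma,\bU,\by),\nu\big)+\|a_{[p]}-e\|\Big\}.
\]
This function is Lipschitz in $e$, and in $M$ for the operator norm. We must show that $\Psi(W^\circ,e)\to0$ in probability, where $e=(e_1,\dots,e_p)$.

Fix a small $\delta>0$. Let $\Sigma$ be the diagonal matrix of semicircle quantiles, with the top $\lceil\delta n\rceil$ entries replaced by $2$ and the bottom $\lceil\delta n\rceil$ by $-2$. Let $O$ be the matrix of eigenvectors of $W^g$, taken Haar distributed on $SO(n)$. Then
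\[
\|W^g-O\Sigma O^{\T}\|_\op\le o_\delta(1)+o_P(1),
\]
where $o_\delta(1)$ is deterministic and vanishes with $\delta$. Let ${\mathcal C}$ be the set of orthonormal frames $c$ with $\Sigma c_j=2\zeta_jc_j$.

A near minimizer $a$ in Lemma \ref{lem:transfer} has asymptotically orthonormal first $p$ columns, and $\|W^ga_j-2\zeta_ja_j\|\to0$ for $j\le p$. Thus $a_{[p]}$ is within $o_P(1)$ of $O{\mathcal C}$, and
\begin{equation}\label{eq:minc}
\min_{c\in{\mathcal C}}\Psi(O\Sigma O^{\T},Oc)\le o_\delta(1)+o_P(1).
\end{equation}

The law of $\Psi(O\Sigma O^{\T},Oc)$ does not depend on $c$, since the rotations commuting with $\Sigma$ act transitively on ${\mathcal C}$. This variable is Lipschitz in $O$ for the Frobenius norm, uniformly in $n$ and $\delta$. By concentration on $SO(n)$ \cite[Theorem 5.17]{Mec19}, it deviates from its mean by $\eta$ with probability at most $2e^{-c_0\eta^2n}$, with $c_0$ independent of $\delta$. The set ${\mathcal C}$ has a $\delta$-net of size $e^{Cn\delta\log(1/\delta)}$. A union bound and \eqref{eq:minc} show that $\Psi(O\Sigma O^{\T},Oc)\le o_\delta(1)+o_P(1)$ for a fixed $c$.

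Finally, couple the models so that $Oc=e$. Given this frame, the compressions of $O\Sigma O^{\T}$ and $W^\circ$ to its complement are both rotationally invariant. Their ordered eigenvalues differ by at most $o_\delta(1)+o_P(1)$. Giving them the same eigenvectors and letting $\delta\to0$ proves the lemma.
\end{proof}

Suppose $u$ contains all the vectors of a program run in $H$ with $W_d$. Each instruction is an identity that holds $\nu$-almost surely, so $u^\circ$ satisfies it up to $o_P(1)$. The corresponding columns of $u^\circ$ are therefore within $o_P(1)$ of the program run with $W^\circ$. By Lemma \ref{lem:gauss}, $H_0$ is identified, with its joint laws, with the closure of the program variables in the Gaussian limit space. That closure is invariant under $\Gamma^*$ and $\Gamma+\Gamma^*$, hence under $\Gamma$. This proves Proposition \ref{prop:structure}(i) with $W_d$ in place of $W$. The next lemma completes the proof of (i).

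\subsection{Sparse vectors}

A \emph{word} is an expression $\w(M)=d_0Md_1\cdots Md_j$ with $d_i\in\fD$. Put $\tau(\w)=\lim n^{-1}\tr\w(W)$.

\begin{lemma}\label{lem:sparse}
For almost every realization of $W$, every $\cU$, every edge family and every word,
\begin{equation}\label{eq:sparse}
\Pi_sW\Pi_s=0,\qquad \Pi_sWH_0=0,\qquad \Pi_sW\,\w(W_d)\,W\Pi_s=\tau(\w)\Pi_s .
\end{equation}
\end{lemma}

\begin{proof}
On $H_d$, a diagonal acts through its class. Convergence in $L^2$ of uniformly bounded classes implies strong convergence on $H_d$, and also convergence of $\tau(\w)$. So it suffices to treat one program, one of its outputs $u$, and a word whose diagonals are clipped outputs. There are countably many such choices.

For $|S|\le\delta n$, let $W^{(S)}=P_{S^c}WP_{S^c}$. Let $E_S$ be its spectral subspace for eigenvalues of modulus at least $2-\delta$. By interlacing and the semicircle law, eventually $\|W^{(S)}\|_\op\le3$ and $\dim E_S\le C\delta n$ for all such $S$. Choose, as a function of $W^{(S)}$, a $\delta$-net of the $p$-tuples from the unit ball of $E_S$. For $\phi$ in this net, evaluate the program and the word with matrix $W^{(S)}$ and inputs $\phi$. Call the results $u^{S,\phi}$ and $\w^{S,\phi}$. With $N_S=P_{S^c}W^LP_S$, consider
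\begin{equation}\label{eq:three}
\|P_SW^LP_S\|_\op,\qquad \|N_S^{\T}u^{S,\phi}\|,\qquad \big\|N_S^{\T}\w^{S,\phi}N_S-n^{-1}\tr(\w^{S,\phi})P_S\big\|_\op .
\end{equation}

Condition on $W^{(S)}$ satisfying the two bounds above, and test these expressions on fixed unit vectors supported on $S$. The first two become linear forms in independent, centered, bounded variables, with squared coefficients summing to $O(1/n)$. The third becomes a constant plus a quadratic form, with total mean $O(\delta)$. The matrix of this form has operator norm and squared Frobenius norm $O(1/n)$. The Hoeffding and Hanson--Wright \cite{RuV13} inequalities bound the probability of a deviation $\eta$ by $2e^{-cn}$. Here $c$ depends on $\eta$, $L$, the program and the word, but not on $\delta$.

The number of choices of $S$, of $\phi$, and of test vectors from $1/4$-nets is at most $e^{Cn\delta\log(1/\delta)}$. By Borel--Cantelli, the maxima of \eqref{eq:three} over $S$ and $\phi$ vanish almost surely as $n\to\infty$ and then $\delta\to0$ through rationals. By \eqref{eq:trunc}, the same holds with $W$ in place of $W^L$.

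Now fix $s,s'\in H_s$. The first estimate gives $\<s',Ws\>=0$, so $\Pi_sW\Pi_s=0$. Evaluating the program and the vector $\w(W_d)Ws$ applies $W_d$ to finitely many vectors $v\in H_d$. Choose $S=S_n$ of size $o(n)$ containing the supports of $s$, $s'$, $\Pi_sWu$ and all the $\Pi_sWv$. Since $P_S$ annihilates $H_d$, we have $W^{(S)}v=W_dv$ for these $v$. We also have $W^{(S)}\phi_j=2\zeta_j\phi_j$ in $H$.

Let $\delta=\delta_n\to0$ slowly. The last identity shows that the edge family has a representative in the net. For this representative, $u^{S,\phi}$ represents $u$, and $\w^{S,\phi}Ws=\w(W_d)Ws$. Also $n^{-1}\tr\w^{S,\phi}\to\tau(\w)$, because $W-W^{(S)}$ has rank $o(n)$. The other two estimates now give the remaining identities in \eqref{eq:sparse}.
\end{proof}

\subsection{The free model}

We use a standard Fock space construction \cite{VDN92}. Suppose a commutative algebra acts by multiplication on the $L^2$ space of a probability measure, and by self-adjoint operators on a Hilbert space $\cK$. On
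\[
{\mathfrak F}=\cK\oplus(L^2\otimes\cK)\oplus(L^2\otimes L^2\otimes\cK)\oplus\cdots
\]
let each $d$ in the algebra act on the leftmost factor, and let $\ell v=1\otimes v$. Then
\begin{equation}\label{eq:toeplitz}
\ell^*d\,\ell=(\E d)I .
\end{equation}
Expand $\w(\ell+\ell^*)$ according to the first return to $\cK$. Its compression to $\cK$ is an element $\Delta(\w)$ of the algebra, determined by $\Delta(d_0)=d_0$ and
\begin{equation}\label{eq:return}
\Delta(d_0Md_1\cdots Md_j)=\sum_{i=2}^jd_0\ \E\big[\Delta(d_1M\cdots Md_{i-1})\big]\ \Delta(d_iM\cdots Md_j),\qquad j\ge1 .
\end{equation}

\begin{lemma}\label{lem:free}
Assume \eqref{eq:toeplitz}. Let the matrices $D_t$ be bounded by $C_0$, with common mean $B$ and common second-moment map $\cT$. Suppose $\|\cT^j\|\le C_0\rho_0^{2j}$ for all $j$, where $\rho_0>0$. Then solutions of \eqref{eq:lin} with $W=\ell+\ell^*$ satisfy
\begin{equation}\label{eq:free}
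\|h_t\|+\|g_{t-1}\|\le C(t+1)\rho_0^t\big(\|h_0\|+\|g_{-1}\|\big),
\end{equation}
where $C$ depends only on $C_0,\rho_0,q$.
\end{lemma}

\begin{proof}
Put $v_t=h_t-\ell g_{t-1}$. By \eqref{eq:toeplitz},
\[
v_{t+1}=\ell^*D_tv_t,\qquad g_t=D_t\ell g_{t-1}+D_tv_t .
\]
Again by \eqref{eq:toeplitz}, the operator $D_t\ell$ transforms Gram matrices by $\cT$. The operator $(\ell^*D_t)^*=D_t^{\T}\ell$ transforms them by the adjoint of $\cT$. A product of $j$ operators of either kind thus has norm at most $C\rho_0^j$. Solving the two recursions in turn gives \eqref{eq:free}.
\end{proof}

We also use the strong asymptotic freeness theorem of Fan, Sun and Wang \cite[Section 4]{FSW21}. It concerns a fixed self-adjoint polynomial in a GOE matrix and finitely many deterministic matrices of bounded norm. For each $\delta>0$, almost surely for large $n$, its spectrum lies within $\delta$ of the spectrum obtained by replacing the GOE matrix with a semicircular element free from the deterministic matrices, in an algebra with faithful trace.

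For diagonal matrices, the mixed moments of this free model are $n^{-1}\tr\Delta(\w)$, where we take $L^2=\cK=\R^n$. Indeed, \eqref{eq:return} is the recursion for noncrossing pairings. By faithfulness, norms in the free model are at most those in ${\mathfrak F}$. Applying the theorem to $P^*P$, we obtain for every fixed polynomial $P$
\begin{equation}\label{eq:strong}
\|P(W^g,d_1,\dots,d_j)\|_\op\le\|P(\ell+\ell^*,d_1,\dots,d_j)\|_\op+o_P(1).
\end{equation}
By conditioning, this also holds for uniformly bounded random diagonals independent of $W^g$.

\subsection{Proof of parts (ii) and (iii)}

Fix $\rho_0$ between $r(\cT)^{1/2}$ and $\rho_1$. After enlarging $C_0$, the bound $\|\cT'^j\|\le C_0\rho_0^{2j}$ holds for all $j$ and all $\cT'$ in a neighborhood of $\cT$. It suffices to prove \eqref{eq:free} on $H_0^\perp$.

Let $H_1$ be the closed span of the vectors $\w(W)s$ with $s\in H_s$. Since $H_0$ is invariant under $W$ and $\fD$ and is orthogonal to $H_s$, we have $H_1\perp H_0$. Put $H_2=(H_0\oplus H_1)^\perp$. Both $H_1$ and $H_2$ are invariant under $W$ and $\fD$, and $H_2\subset H_d$.

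\emph{The space $H_1$.} Insert $I=\Pi_s+\Pi_d$ between the factors of $\Pi_s\w(W)\Pi_s$, and split according to the first return to $H_s$. By \eqref{eq:sparse}, the result is $\Delta'(\w)\Pi_s$, where $\Delta'(\w)\in\fD$ obeys \eqref{eq:return} with $\tau$ in place of $\E\Delta$.

Test this identity on $\sqrt n$ times an arbitrary sequence of coordinate vectors. We find that $\max_i|\w(W)_{ii}-\Delta'(\w)_{ii}|\to0$, and so $\tau(\w)=\E\Delta'(\w)$. By induction on the length of the word, $\Delta'=\Delta$.

For $\w(M)=M^j$, recursion \eqref{eq:return} gives the semicircle moments. This proves (ii). More generally, $\w(W)s\mapsto\w(\ell+\ell^*)s$ extends to an isometry of $H_1$ into the Fock space with $L^2=H_0$ and $\cK=H_s$. It intertwines the actions of $W$ and $\fD$. Lemma \ref{lem:free} therefore gives \eqref{eq:free} on $H_1$.

\emph{The space $H_2$.} Here every $D_t$ acts as multiplication by $D$. Approximate $D$ in $L^2$ by uniformly bounded matrices $D'$ whose entries are clipped program outputs. These converge strongly on $H_d$. So it suffices to prove \eqref{eq:free} for $D'$ and $B'=\E D'$, with a constant independent of the approximation.

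Fix $t$ and a solution $(h_j,g_{j-1})_{j\le t}$ in $H_2^q$. Apply Lemma \ref{lem:plant} to the tuple consisting of this solution and the program defining $D'$. Let $e_1,\dots,e_m$ and ${\mathfrak S}$ be given by Lemma \ref{lem:gauss} for that program. We obtain vectors $(h_j^\circ,g_{j-1}^\circ)$ with the same limiting norms as the original ones. Up to $o_P(1)$, they solve \eqref{eq:lin} with $W^\circ$, $B'$, and a bounded ${\mathfrak S}$-measurable matrix of diagonals $D^\circ$ whose empirical law tends to that of $D'$. Here we used that the vectors are uniformly square integrable, so that a bounded $o_P(1)$ change in a diagonal has negligible effect on them.

Since $H_2\perp H_0$, these vectors are asymptotically orthogonal to every $e_i$ and $W^\circ e_i$. Let $P$ project on the complement of the $e_i$. Take a fresh GOE matrix $W'$, and put
\[
\tilde W=PW^\circ P+W'-PW'P .
\]
Then $\tilde W$ is a GOE matrix independent of ${\mathfrak S}$. By the orthogonality just noted,
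\[
\tilde Wg_j^\circ=W^\circ g_j^\circ+(I-P)W'Pg_j^\circ+o_P(1).
\]
The middle term is $o_P(1)$, because $I-P$ has bounded rank and $W'$ is independent of $(P,g_j^\circ)$.

Thus, up to $o_P(1)$, the pair $(h_t^\circ,g_{t-1}^\circ)$ is obtained from $(h_0^\circ,g_{-1}^\circ)$ by a fixed $2q\times2q$ matrix of polynomials in $\tilde W$ and $D^\circ$. Apply \eqref{eq:strong} to its entries, and then Lemma \ref{lem:free}. The empirical mean and second-moment map of $D^\circ$ converge to those of $D'$, so the resulting constant depends only on $C_0,\rho_0,q$. Letting $n\to\infty$ proves \eqref{eq:free} on $H_2$, and hence (iii). \qed

\section{Proofs for Section \ref{sec:one}}

\subsection{Proof of Theorem \ref{thm:one}}

We first recover the classical limits of the top eigenvalue and overlap. Work along any ultrafilter, and let $z=\lim z_1\ge2$. By \eqref{eq:eig}, $M_0=\zeta(z)\lambda M_0$ and $M_0^2+\zeta(z)^2=1$. So either $z=2$ and $M_0=0$, or $\lambda>1$ and $\zeta(z)=1/\lambda$. If $\lambda>1$, then \eqref{eq:factor} shows that $(1-\Gamma/\lambda)^{-1}U$ is an eigenvector of $A$ with eigenvalue $\lambda+1/\lambda>2$. The second alternative then holds. Thus Theorem \ref{thm:main} applies along the full sequence with the stated initial condition, and (a) follows.

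For (b), write $Z=\sigma G$. For $h=aU+bG$, the variable $Kh$ is the derivative of $F$ when $(\mu,\sigma)$ moves in the direction $(a,b)$. Since
\[
\cJ h=\lambda\E[U\,Kh]\,U+\sigma^{-1}\E[F\,Kh]\,G,
\]
the matrix of $\cJ$ is $J$. This identification is valid for any $\chi$.

It remains to check that $Z_t$ converges in $L^2$. Let $Z,Z'$ be centered and jointly Gaussian, with equal variances and correlation $\theta$. The Hermite expansion and the inequality $1-\theta^j\le j(1-\theta)$ give, for Lipschitz $\psi$,
\[
\E(\psi(Z)-\psi(Z'))^2\le\E\psi'(Z)^2\ \E(Z-Z')^2 .
\]
Apply this conditionally on $U$, after rescaling $Z_s$ and $Z_t$ to variance $\sigma^2$. As $s,t\to\infty$ we get
\[
\E(Z_{s+1}-Z_{t+1})^2=\E(F_s-F_t)^2\le\rho^2\,\E(Z_s-Z_t)^2+o(1).
\]
Taking upper limits shows that $(Z_t)$ is Cauchy. \qed

\subsection{Proof of Theorem \ref{thm:bayes}}

The derivative $\eta'$ is the posterior variance, and $\mmse'(\gamma)$ is minus its expected square \cite{GWSV11}. Hence
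\[
\alpha=\lambda^2\,\E\,\eta'(X;\gamma_*)^2>0,\qquad X=\gamma_*U+\sqrt{\gamma_*}G .
\]
Comparison with the best linear estimator gives $\Theta(\gamma)>\lambda^2\gamma/(1+\gamma)$ for $\gamma>0$. The inequality is strict because $\eta$ is bounded. Therefore $\gamma_0<\gamma_*\le\lambda^2$ and $\Theta(\gamma)>\gamma$ on $(0,\gamma_*)$. It follows that $\alpha\le1$ and $\gamma_t<\gamma_*$, and that $(\gamma_*-\gamma_t)^{1/t}\to\alpha$.

(a) Put $p_j(x,\gamma)=\E[U^je^{Ux-\gamma U^2/2}]$. Then
\[
1-\mmse(\gamma)=\int\frac{p_1(x,\gamma)^2}{p_0(x,\gamma)}\,\frac{e^{-x^2/(2\gamma)}}{\sqrt{2\pi\gamma}}\,dx .
\]
If $|U|\le b$ and $|{\rm Im}\,\gamma|\le b^{-2}$, then $|p_0(x,\gamma)|\ge p_0(x,{\rm Re}\,\gamma)/2$. So the integral is analytic near $(0,\infty)$. The function $(1-\mmse(\gamma))/\gamma$ is analytic and nonconstant, and its critical points are therefore isolated in $(0,\infty)$. If $\alpha=1$, then $\gamma_*\in[\lambda^2-1,\lambda^2]$ is such a critical point, with critical value $\lambda^{-2}$. This proves (a).

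(b) Take $\chi(\theta)=\theta^{-1/2}$ for $\theta\ge\gamma_0/2$, and absorb the factor $\sqrt{\gamma_t+\gamma_t^2}$ into $f_t$. Once \eqref{eq:unif} is known, $\|\bx^t\|^2\ge\gamma_0/2$ for all $t$ and all large $n$. So the algorithm analyzed is exactly normalized Bayes AMP. Its state evolution has $\mu_t=\sigma_t^2=\gamma_t$. Since $U$ is bounded, all partial derivatives of $\eta$ are bounded, and $\eps_t=O(\gamma_*-\gamma_t)$.

We claim that $\E Z_sZ_t=\gamma_{\min(s,t)}$. If this holds up to time $t$, then $X_t$ is sufficient for $U$ given $X_0,\dots,X_t$. Hence $F_t=\lambda\E[U|X_0,\dots,X_t]$, and for $0\le s\le t+1$,
\[
\E Z_{t+1}Z_s=\E F_tF_{s-1}=\lambda\E UF_{s-1}=\gamma_s .
\]
This proves the claim. Thus $X_t\to X$ in $L^2$, with
\begin{equation}\label{eq:exact}
\E(X_t-X)^2=(\gamma_*-\gamma_t)+(\gamma_*-\gamma_t)^2 .
\end{equation}

The map $\cT$ is multiplication by $\alpha$. To find the spectrum of $J$, let $(\mu',\sigma')$ be the image of $(\mu,\sigma)$ under state evolution with the limiting nonlinearity. By Cauchy--Schwarz, $\mu'^2/\sigma'^2\le\Theta(\mu^2/\sigma^2)$, with equality at the fixed point. So the gradient of $\mu^2/\sigma^2$ is a left eigenvector of $J$ with eigenvalue $\alpha$. The other eigenvalue belongs to the kernel of this gradient, which is the scaling direction $(\mu,\sigma)$. This holds with or without normalization.

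With normalization the map is scale invariant, so the second eigenvalue is zero and $\rho=\sqrt\alpha$. Theorem \ref{thm:main} gives the positive assertions, since $\eps_t\le\alpha^{t+o(t)}$. It also gives $\|\bx^t-\bx^\infty\|^2\to\E(X_t-X)^2$ for each $t$. By \eqref{eq:exact}, no rate below $\sqrt\alpha$ is possible.

(c) Here $f_t=\lambda\tanh$ for every $t$, so $\eps_t=0$. Put $V=\tanh X$. Without normalization, the eigenvalue of $J$ in the scaling direction is
\[
\frac{\lambda^2}{\gamma_*}\E\big[UX(1-V^2)\big]=\lambda^2\E\big[(1-V^2)(1-2UV)\big]=\lambda^2\E\big[(1-V^2)(1-2V^2)\big].
\]
The first equality is Gaussian integration by parts, and the second uses $\E[U|X]=V$. Since $0<V^2<1$ almost surely, both this eigenvalue and $\alpha=\lambda^2\E(1-V^2)^2$ have modulus strictly less than
\[
\lambda^2\E(1-V^2)=\lambda^2\mmse(\gamma_*)=\lambda^2-\gamma_*\le1 .
\]
Hence $\rho<1$ for every $\lambda>1$, and Theorem \ref{thm:main} applies. \qed

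\end{document}
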